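# Homotopy types of nilpotent simplicial groups of every class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an integral algebraic model for the homotopy theory of simplicial groups of nilpotency class at most $c$, for every $c$, with no connectivity or finiteness hypothesis. Such a homotopy type is a chain complex together with $c-1$ successive splittings of complexes built from truncated group rings. For $c=2$ we obtain explicit complete invariants and an equation that decides which chain maps are realizable. This extends the classification of Baues and Mikhailov to non-reduced groups and to all morphisms. It also corrects that classification, whose invariants we show to be incomplete.

## 1. Introduction

Let $\mathcal N_c$ be the ∞-category of simplicial groups of class $\le c$, localized at the weak equivalences. For $G\in\mathcal N_c$, let $Y(G)\in D_{\ge0}(\mathbb Z)$ be the chain complex of the abelianization of a free model of $G$. Put $C(G)=\Sigma Y(G)$.

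A non-additive functor applied to a complex always means its derived functor. This applies to the exterior, symmetric and Lie powers $\Lambda^k,S^k,\mathcal L^k$. It also applies to the Passi functor $P_cA=I(A)/I(A)^{c+1}$, where $I(A)\subset\mathbb Z[A]$ is the augmentation ideal. Write $\varepsilon:P_cA\to A$ for the map $[a]-1\mapsto a$.

### Previous results

The Dold–Kan theorem describes $\mathcal N_1$, and Quillen [Q2] treated the reduced rational case.

Baues and Mikhailov [BM] attach to a *reduced* group of class 2 a "bype" $(Y,b,\beta)$. Their Theorems 7.1 and 8.2 assert that the resulting functors are essentially surjective, reflect isomorphisms, and are full *on isomorphisms*. We refer throughout to the arXiv version.

Balderrama and Pstrągowski [BP] prove that a linear extension of Malcev theories induces a linear extension of the ∞-categories of models. This general theorem gives an obstruction theory for $\mathcal N_c\to\mathcal N_{c-1}$, governed by a categorical $k$-invariant. The existence of such an obstruction theory, including the torsor statement in Theorem B, is therefore not claimed as new.

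There are also integral models for *spaces*. Blomquist and Harper [BH] identify simply connected spaces with coalgebras over the comonad of reduced chains. Horel [Ho] embeds nilpotent spaces of finite type into cosimplicial binomial rings; see also [KSZ]. These results do not describe $\mathcal N_c$, whose classifying space functor fails to be fully faithful already for $c=1$.

What is new here is a closed description of every $\mathcal N_c$ (Theorems A and B), the explicit classification in class 2 (Theorem C), and the counterexample (Theorem D). The method adapts filtration arguments from Koszul duality [BrM, He].

### Results

Let $\mathcal D_c$ be the ∞-category of diagrams $M_c\to\dots\to M_1$ in $D_{\ge0}(\mathbb Z)$. Put $M_{c+1}=0$ and $\operatorname{gr}_wM=\operatorname{cofib}(M_{w+1}\to M_w)$. We call $M_1$ the underlying complex.

Call $M$ *connected* if $H_0M_w=0$ for all $w$, and *pure* if $M_w=0$ for $w\ge2$. We identify pure objects with complexes.

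In §2 we define a comonad $K_c$ on $\mathcal D_c$. It is the augmentation ideal of the group ring, modulo weights greater than $c$. For pure $C$, the underlying complex of $K_cC$ is $P_cC$.

**Theorem A.** *For every $c\ge1$, the functor $G\mapsto C(G)$ lifts to an equivalence from $\mathcal N_c$ to the ∞-category of pure connected $K_c$-coalgebras. Mapping spaces are given by a finite totalization:*
$$\operatorname{Map}(G,G')\simeq\operatorname{Tot}_{c-1}\operatorname{Map}_{\mathcal D_c}\big(C(G),K_c^\bullet C(G')\big).$$

Let $c\ge2$ and $H\in\mathcal N_{c-1}$. The $K_{c-1}$-coalgebra $C=C(H)$ has a cobar construction $[n]\mapsto K_cK_{c-1}^nC$. Its zeroth coface is induced by $K_c\to K_cK_c\to K_cK_{c-1}$. Passing to underlying complexes, define
$$Q_c(H)=\operatorname{Tot}_{c-2}\big(K_cK_{c-1}^\bullet C\big),\qquad q:Q_c(H)\to P_cC\xrightarrow{\ \varepsilon\ }C .$$

**Theorem B.** *The fibre of $q$ is $\Sigma^2\mathcal L^cY(H)$. The ∞-category $\mathcal N_c$ is equivalent to the ∞-category of pairs $(H,s)$, where $H\in\mathcal N_{c-1}$ and $s$ is a section of $q$.*

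*Consequently, the homotopy types of class $\le c$ whose derived quotient of class $c-1$ is equivalent to $H$ correspond bijectively to the orbits of $\pi_0\operatorname{Aut}(H)$ on*
$$\{s\in[C,Q_c(H)]:qs=1\}.$$
*This set is empty or a torsor under $[Y(H),\Sigma\mathcal L^cY(H)]$. The first two cases are as follows.*

1. *$Q_2=P_2C$. Thus $\mathcal N_2$ is the ∞-category of connected complexes $C$ with a section $s$ of $P_2C\to C$.*
2. *Let $NA=\ker(K_3\varepsilon:K_3K_2A\to K_3A)$, an extension of $S^2A$ by $A\otimes S^2A$. Then $Q_3(C,s)$ is the fibre of $\partial_s=\kappa-K_3(s):P_3C\to NC$, where $\kappa$ is induced by comultiplication. In particular, $(C,s)$ lifts to class 3 if and only if some $t\in[C,P_3C]$ satisfies $\varepsilon t=1$ and $\partial_st=0$.*

In class 2 the classification can be stated in the ordinary derived category. For each abelian group $A$, fix a generating set $S$. Fix also a set $R$ of words in $S$ whose images form a basis of $\ker(\mathbb Z^{(S)}\to A)$. The group $E_A=\langle S\mid R\rangle/\gamma_3$ is a central extension of $A$ by $\Lambda^2A$, as we check in §6.

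A homomorphism $\phi:A\to A'$ lifts to a homomorphism $\tilde\phi$ from the free group on $S$ to $E_{A'}$. The function $r\mapsto\tilde\phi(r)$ on $R$ represents a class
$$\omega(\phi)\in\operatorname{Ext}(A,\Lambda^2A').$$

For example, take direct sums of cyclic groups, with generators $e_i$ and $e'_j$ and with powers of the generators as relators. If $\phi(e_i)=\sum_ja_{ij}e'_j$ and $e_i$ has finite order $n_i$, the corresponding component is
$$\omega(\phi)_i=\binom{n_i}{2}\sum_{j<k}a_{ij}a_{ik}\,e'_j\wedge e'_k\ \in\ \Lambda^2A'/n_i .\tag{1}$$

For a map $f:Y\to Y'$ of connective complexes, let $\omega(f)$ be the image of $\omega(H_0f)$ under
$$\operatorname{Ext}(H_0Y,\Lambda^2H_0Y')=[H_0Y,\Sigma\Lambda^2Y']\longrightarrow[Y,\Sigma\Lambda^2Y'].$$

Let $\mathsf B$ be the category of pairs $(Y,\delta)$ with $Y\in D_{\ge0}(\mathbb Z)$ and $\delta\in[Y,\Sigma\Lambda^2Y]$. Its morphisms are the classes $f\in[Y,Y']$ such that
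$$\Sigma\Lambda^2(f)\circ\delta-\delta'\circ f=\omega(f).\tag{2}$$

**Theorem C.** *There is a functor $\operatorname{Ho}\mathcal N_2\to\mathsf B$, $G\mapsto(Y(G),\delta_G)$, which is full, is essentially surjective, and reflects isomorphisms. Hence the homotopy types of all simplicial groups of class $\le2$ correspond bijectively to the isomorphism classes in $\mathsf B$.*

For reduced groups $H_0Y=0$, so the term $\omega$ disappears. The bype of [BM] is then a quotient of the invariant $\delta$, and passing to this quotient loses information.

**Theorem D.** *For every prime $p$ there are two reduced simplicial groups of class 2 which have isomorphic bypes but are not isomorphic in $\operatorname{Ho}\mathcal N_2$. Their homology is $\mathbb Z,\mathbb Z/p,\mathbb Z,\mathbb Z/p$ in degrees $1,2,3,4$, and zero otherwise. Thus Theorem 7.1, Corollary 7.2 and Theorem 8.2 of [BM] do not hold as stated.*

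### Standard facts used

**(F1)** [HTT, §§5.5.8–5.5.9] Let $\mathsf c$ be a small category with finite coproducts.

- The ∞-category $\mathcal P_\Sigma(\mathsf c)$ of finite-product-preserving presheaves is presentable, and is freely generated by $\mathsf c$ under sifted colimits.
- Its limits and sifted colimits are computed objectwise.
- It is presented by Quillen's model category of simplicial algebras, so extended functors can be computed on free simplicial resolutions.
- A coproduct-preserving functor $\mathsf c\to\mathsf c'$ extends to a left adjoint of restriction. The extension is fully faithful if the original functor is.

**(F2)** [HA, §§4.2.3, 4.7.2–4.7.3, dualized] The forgetful functor $U$ from coalgebras over a comonad is conservative and creates colimits. Every coalgebra is the totalization of its cobar resolution by cofree coalgebras. That resolution is split after applying $U$. Every functor preserves totalizations of split cosimplicial objects.

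Limits of complexes are always taken in the stable ∞-category $D(\mathbb Z)$.

## 2. Filtered groups and the comonad

Fix $c$. A *filtered group* is a group with a series
$$G=G_1\supseteq\dots\supseteq G_{c+1}=1,\qquad [G_i,G_j]\subseteq G_{i+j}.$$
Call it *flat* if the graded Lie ring $\operatorname{gr}G$ is torsion-free.

Let $\mathsf f_c$ be the category of free filtered groups on finite sets of generators with weights in $\{1,\dots,c\}$. Let $\mathsf a_c$ be its abelian analogue, which is the category of finitely generated flat filtered abelian groups. Abelianization gives a functor $\operatorname{ab}:\mathsf f_c\to\mathsf a_c$.

We use the Magnus–Witt theorem in Lazard's weighted form [La]: *for $G\in\mathsf f_c$, the Lie ring $\operatorname{gr}G$ is the free Lie ring on the weighted generators, modulo weights $>c$.*

For a filtered group $G$, let $J_w\subset\mathbb Z[G]$ be spanned by the products
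$$(g_1-1)\cdots(g_k-1),\qquad g_i\in G_{w_i},\quad \textstyle\sum w_i\ge w.$$
These are ideals. Define $KG=K_cG=J_1/J_{c+1}$, filtered by the subgroups $J_w/J_{c+1}$. Write $\langle g\rangle$ for the class of $g-1$.

The first lemma is an integral form of Quillen's theorem [Q1].

**Lemma 2.1.** *If $G$ is flat, the natural map $\mathcal U(\operatorname{gr}G)\to\operatorname{gr}\mathbb Z[G]$ from the enveloping algebra is an isomorphism. Hence, for $1\le w\le c$, the group $\operatorname{gr}_wKG$ has a natural finite filtration whose quotients are the weight $w$ parts of the $S^k(\operatorname{gr}G)$. If $G$ is abelian, then $\operatorname{gr}KG=\bigoplus_{k\ge1}S^k(\operatorname{gr}G)$ in weights $\le c$.*

*Proof.* The map is onto by the definition of $J_w$. For injectivity we may pass to filtered unions and assume that $G$ is finitely generated.

Let $\mathfrak g$ be the rational Malcev Lie algebra of $G$, filtered by the Lie algebras of the $G_w$. Then $\operatorname{gr}\mathfrak g=\operatorname{gr}G\otimes\mathbb Q$. The map $g\mapsto\exp(\log g)$ gives a filtered ring homomorphism $\mathbb Z[G]\to\widehat{\mathcal U}(\mathfrak g)$. The composite
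$$\mathcal U(\operatorname{gr}G)\to\operatorname{gr}\mathbb Z[G]\to\operatorname{gr}\widehat{\mathcal U}(\mathfrak g)=\mathcal U(\operatorname{gr}G)\otimes\mathbb Q$$
is rationalization. It is injective because $\mathcal U(\operatorname{gr}G)$ is torsion-free, by the Poincaré–Birkhoff–Witt theorem. The same theorem gives the remaining assertions. ∎

In particular, $KG\in\mathsf a_c$ when $G$ is flat and finitely generated. The next lemma is a version of the composition property of polynomial maps [La, Le, Pa].

**Lemma 2.2.** *The rule $\langle g\rangle\mapsto\langle\langle g\rangle\rangle$ defines a filtered homomorphism $\kappa:KG\to KKG$.*

*Proof.* Consider the additive map $\mathbb Z[G]\to\mathbb Z[KG]$, $g\mapsto[\langle g\rangle]$. We must show that it preserves each $J_w$.

Take $g_i\in G_{w_i}$ for $1\le i\le k$. For nonempty $T\subseteq\{1,\dots,k\}$, let $m_T\in KG$ be the class of the ordered product $\prod_{i\in T}(g_i-1)$. Put $y_T=[m_T]-1$. This element has weight at least $\sum_{i\in T}w_i$.

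For the ordered product $g_S=\prod_{i\in S}g_i$ we have $\langle g_S\rangle=\sum_{\emptyset\ne T\subseteq S}m_T$. So $(g_1-1)\cdots(g_k-1)$ maps to
$$\sum_S(-1)^{k-|S|}\prod_{\emptyset\neq T\subseteq S}(1+y_T)=\sum_{\mathcal T}\prod_{T\in\mathcal T}y_T .$$
By inclusion–exclusion, $\mathcal T$ runs over the families of nonempty subsets that cover $\{1,\dots,k\}$. Every term therefore has weight at least $\sum w_i$. ∎

For abelian $M$ define $\varepsilon:KM\to M$ by $\langle m\rangle\mapsto m$. Checking on the generators $\langle g\rangle$ gives the following.

- $(K,\kappa,\varepsilon)$ is a comonad on $\mathsf a_c$.
- $(KG,\kappa)$ is a $K$-coalgebra for each finitely generated flat $G$.
- A pointed map of sets $G\to G'$ whose linear extension preserves the ideals $J_w$ induces a map of coalgebras.

Since $\mathcal D_c=\mathcal P_\Sigma(\mathsf a_c)$, fact (F1) extends $K$ to a comonad on $\mathcal D_c$ that preserves sifted colimits.

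A connected object is the realization of a simplicial object whose zeroth term is $0$. As $K0=0$, the comonad preserves connected objects. Let $\mathcal C_c$ be the ∞-category of connected $K$-coalgebras.

## 3. The homotopy theory of filtered groups

Put $\mathcal F_c=\mathcal P_\Sigma(\mathsf f_c)$. Ordinary filtered groups are discrete objects of $\mathcal F_c$. There is an adjunction
$$\operatorname{ab}:\mathcal F_c\rightleftarrows\mathcal D_c:\iota,$$
and $\iota$ preserves sifted colimits.

Extend the functors $G_w$, $G_w/G_v$ and $\operatorname{gr}_wG$ from $\mathsf f_c$ by sifted colimits. The last takes values in $D_{\ge0}(\mathbb Z)$. The functor $G\mapsto G_w$ is corepresented by the free object on one generator of weight $w$, so it preserves limits.

There are fibre sequences of group objects $G_{w+1}\to G_w\to\operatorname{gr}_wG$, surjective on $\pi_0$. Thus the $\operatorname{gr}_w$ jointly detect equivalences, and they take their usual values on ordinary filtered groups. It follows that $\operatorname{gr}_w\iota M=\operatorname{gr}_wM$.

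For $w<v$ there are also natural fibre sequences of spaces
$$G_w/G_{v+1}\to G_w/G_v\to B\operatorname{gr}_vG.\tag{3}$$
Indeed, on $\mathsf f_c$ the middle term is the homotopy orbit space of $\operatorname{gr}_vG$ acting on the first term, and homotopy orbits commute with sifted colimits.

**Lemma 3.1.** *There is a natural cofibre sequence*
$$E_wG\to\operatorname{gr}_wG\to\operatorname{gr}_w\operatorname{ab}G.\tag{4}$$
*The complex $E_wG$ has a natural finite filtration whose quotients are the weight $w$ parts of $\mathcal L^k(\operatorname{gr}\operatorname{ab}G)$, for $2\le k\le w$. These quotients are connective, and are functors of the complexes $\operatorname{gr}_v\operatorname{ab}G$ with $v<w$.*

*Consequently, a map $f:G\to G'$ is an equivalence on $\operatorname{gr}_v$ for all $v<w$ if and only if $\operatorname{ab}f$ is. In that case the square*
$$\begin{array}{ccc}\operatorname{gr}_wG&\to&\operatorname{gr}_w\operatorname{ab}G\\ \downarrow&&\downarrow\\ \operatorname{gr}_wG'&\to&\operatorname{gr}_w\operatorname{ab}G'\end{array}\tag{5}$$
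*is cartesian. In particular, $\operatorname{ab}$ is conservative.*

*Proof.* For $G\in\mathsf f_c$, filter the truncated free Lie ring $\operatorname{gr}G$ by its lower central series. In weights $\le c$, the $k$-th quotient is naturally $\mathcal L^k(\operatorname{gr}\operatorname{ab}G)$. Extending by sifted colimits gives (4) and the filtration.

If $\operatorname{ab}f$ is an equivalence in weights $<w$, then $E_wf$ is an equivalence. The remaining claims follow from (4) by induction on $w$. ∎

**Lemma 3.2.** *Let $(G^i)$ be a diagram in $\mathcal F_c$ with limit $G$. Suppose that $\lim_i\operatorname{gr}_wG^i$ is connective for every $w$. Then $\operatorname{gr}_wG\simeq\lim_i\operatorname{gr}_wG^i$ for every $w$.*

*Proof.* Take the limit of the sequences (3). By hypothesis the base is connected. Hence
$$\lim G^i_w/G^i_{v+1}\to\lim G^i_w/G^i_v$$
is onto on $\pi_0$. Composing these maps shows that $G_w\to\lim\operatorname{gr}_wG^i$ is onto on $\pi_0$. Its fibre is $G_{w+1}$. Now compare with $G_{w+1}\to G_w\to\operatorname{gr}_wG$ and apply the five lemma. ∎

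**Lemma 3.3.** *Let $G^\bullet$ be a cosimplicial object of $\mathcal F_c$ with totalization $G$. Suppose that $\operatorname{gr}_v\operatorname{ab}G^\bullet$ is split for every $v<c$. Suppose also that one of $\operatorname{gr}_c\operatorname{ab}G^\bullet$ and $\operatorname{gr}_cG^\bullet$ is split. Then, for all $w$,*
$$\operatorname{gr}_w\operatorname{ab}G\simeq\operatorname{Tot}\operatorname{gr}_w\operatorname{ab}G^\bullet .$$

*Proof.* Put $V_v=\operatorname{Tot}\operatorname{gr}_v\operatorname{ab}G^\bullet$. This is connective for $v<c$, being a retract of a connective complex.

Every functor preserves split totalizations. So $\operatorname{Tot}E_wG^\bullet$ has a finite filtration whose quotients are the weight $w$ parts of $\mathcal L^k(V_1\oplus\dots\oplus V_{w-1})$. In particular it is connective.

By (4) and the hypotheses, every $\operatorname{Tot}\operatorname{gr}_wG^\bullet$ is connective. Lemma 3.2 gives $\operatorname{gr}_wG\simeq\operatorname{Tot}\operatorname{gr}_wG^\bullet$.

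Suppose inductively that $\operatorname{gr}_v\operatorname{ab}G\to V_v$ is an equivalence for $v<w$. Then $E_wG\to\operatorname{Tot}E_wG^\bullet$ is an equivalence on filtration quotients, and hence an equivalence. By (4), so is $\operatorname{gr}_w\operatorname{ab}G\to V_w$. ∎

**Lemma 3.4.** *The lower central series identifies $\mathcal N_c$ with the full subcategory of those $G\in\mathcal F_c$ for which $\operatorname{ab}G$ is pure.*

*Proof.* The finitely generated free nilpotent groups of class $c$ form the full subcategory of $\mathsf f_c$ on generators of weight one. By (F1) we obtain a fully faithful functor $\mathcal N_c\to\mathcal F_c$ with right adjoint $G\mapsto G_1$. Objects in its image have pure abelianization.

Conversely, suppose that $\operatorname{ab}G$ is pure, and let $f:G'\to G$ be the counit. Then $G'_1\to G_1$ is an equivalence. By Lemma 3.1, $\operatorname{gr}_wf=\mathcal L^w(\operatorname{gr}_1f)$. So it suffices to show that $\operatorname{gr}_1f$ is an equivalence.

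Call a map $n$-connected if it is bijective on $\pi_i$ for $i<n$ and onto on $\pi_n$. The map $\operatorname{gr}_1f$ is $0$-connected, because $\pi_0G_1\to\pi_0\operatorname{gr}_1G$ is onto.

Suppose that it is $n$-connected. Then it can be represented by a map of degreewise free simplicial abelian groups that is bijective in degrees $\le n$. Hence every $\mathcal L^w(\operatorname{gr}_1f)$ is $n$-connected, and so is $G'_2\to G_2$. The five lemma for $G_2\to G_1\to\operatorname{gr}_1G$ now shows that $\operatorname{gr}_1f$ is $(n+1)$-connected. ∎

## 4. Proof of Theorem A

We prove the stronger statement $\mathcal F_c\simeq\mathcal C_c$.

**Step 1: the functor.** Let $G$ be a finitely generated flat filtered group, with nerve $B_nG=G^n$. The filtration of $\mathbb Z[G^n]=\mathbb Z[G]^{\otimes n}$ is the tensor product filtration. Hence the faces and degeneracies preserve the ideals $J_w$, and $K(B_\bullet G)$ is a simplicial $K$-coalgebra. Since $K(B_0G)=0$, its realization is an object
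$$\Phi_0G=|K(B_\bullet G)|\in\mathcal C_c .$$
Let $\Phi:\mathcal F_c\to\mathcal C_c$ be the extension of $\Phi_0|_{\mathsf f_c}$ by sifted colimits.

**Step 2: $U\Phi\simeq\Sigma\operatorname{ab}$.** For $G\in\mathsf f_c$ there is a natural map
$$K(B_\bullet G)\to K(B_\bullet\operatorname{ab}G)\xrightarrow{\ \varepsilon\ }B_\bullet\operatorname{ab}G.\tag{6}$$

Put $V=\operatorname{gr}\operatorname{ab}G$. By Lemma 2.1 and the Magnus–Witt theorem, $\operatorname{gr}\mathbb Z[G]$ agrees with the tensor algebra $T(V)$ in weights $\le c$. So $\operatorname{gr}K(B_\bullet G)$ is the part of the bar construction of $T(V)$ in weights $1,\dots,c$.

The positive weight part of $\operatorname{Tor}^{T(V)}_*(\mathbb Z,\mathbb Z)$ is $V$, concentrated in degree one. On it, (6) induces the identity of $V$. Thus (6) realizes to an equivalence.

It follows that $U\Phi\simeq\Sigma\operatorname{ab}$ on all of $\mathcal F_c$. Therefore $\Phi$ is conservative and preserves colimits. As $\mathcal F_c$ is presentable, $\Phi$ has a right adjoint $\Psi$. On cofree coalgebras, $\Psi(K\Sigma M)=\iota M$.

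**Step 3: the counit $\Phi\iota M\to K\Sigma M$ is an equivalence.** Both sides preserve sifted colimits in $M$, so we may assume $M\in\mathsf a_c$.

Since $\Phi$ is a left Kan extension, there is a comparison map $\Phi\iota M\to\Phi_0M$. Choose a free simplicial resolution $F_\bullet\to M$ in filtered groups. The comparison is the realization of the maps $K(F_\bullet^{\,n})\to K(M^n)$.

Fix $n$. The map $\operatorname{gr}F_\bullet^{\,n}\to\operatorname{gr}M^n$ is a weak equivalence of degreewise free simplicial graded abelian groups. It is therefore a simplicial homotopy equivalence, and it remains one after applying $S^k$. By Lemma 2.1, $K(F_\bullet^{\,n})\to K(M^n)$ is an equivalence on each graded piece. So $\Phi\iota M\simeq\Phi_0M$.

Because $M$ is abelian, $B_\bullet M$ is a simplicial object of $\mathsf a_c$. Hence
$$\Phi_0M=|K(B_\bullet M)|\simeq K|B_\bullet M|=K\Sigma M$$
as coalgebras. By naturality of (6) for $F_\bullet\to M$, the map $U\Phi\iota M\simeq\Sigma\operatorname{ab}\iota M\to\Sigma M$ becomes $\varepsilon$ under this equivalence. So this equivalence is the counit.

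**Step 4: $\Phi$ is an equivalence.** Let $D\in\mathcal C_c$ have cobar resolution $D^\bullet$. Then $\Psi D=\operatorname{Tot}\Psi D^\bullet$. By Step 3, $\Sigma\operatorname{ab}\Psi D^\bullet\simeq UD^\bullet$, and this is split. Lemma 3.3 gives
$$U\Phi\Psi D\simeq\operatorname{Tot}UD^\bullet\simeq UD .$$
So the counit is always an equivalence. Since $\Phi$ is conservative, the unit is an equivalence too. By Lemma 3.4 and Step 2, $\mathcal N_c$ corresponds to the pure coalgebras.

**Step 5: the totalization is finite.** The cobar resolution gives
$$\operatorname{Map}(G,G')\simeq\operatorname{Tot}\operatorname{Map}(C,K^\bullet C'),\qquad C=C(G),\ C'=C(G').$$

Let $A$ be a pure free abelian group with a chosen basis. By Lemma 2.1, $\operatorname{gr}K^nA$ has a basis of $n$-fold iterated monomials. View these as rooted trees with $n$ levels of vertices and at most $c$ leaves, labelled by basis elements of $A$.

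The $i$-th counit kills a tree that branches somewhere on level $i$, and otherwise deletes that level. The cube of counits therefore decomposes according to the set of branching levels. Its total fibre is spanned by the trees that branch on every level. Such a tree has at least $n+1$ leaves, so the total fibre vanishes for $n\ge c$.

By sifted colimits the same vanishing holds with $C'$ in place of $A$. Thus the matching maps of $\operatorname{Map}(C,K^\bullet C')$ are equivalences in degrees $n\ge c$, and $\operatorname{Tot}=\operatorname{Tot}_{c-1}$. ∎

## 5. Proof of Theorem B

Truncation $G\mapsto G/G_c$ induces a functor $\tau:\mathcal F_c\to\mathcal F_{c-1}$. Its right adjoint $j$ preserves sifted colimits and is the evident inclusion on ordinary filtered groups. Checking on free objects gives
$$\tau j\simeq1,\qquad \operatorname{gr}_cjH=0,\qquad \operatorname{gr}_wjH=\operatorname{gr}_wH\quad(w<c).$$
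We use the same letters for the corresponding functors between $\mathcal D_c$ and $\mathcal D_{c-1}$. Then $\tau\operatorname{ab}=\operatorname{ab}\tau$.

Let $\mathcal E$ be the ∞-category of pairs $(H,u)$, where $H\in\mathcal F_{c-1}$ and $u:M\to\operatorname{ab}jH$ is a map in $\mathcal D_c$ that is an equivalence on $\operatorname{gr}_w$ for $w<c$.

**Proposition 5.1.** *The functor $\Theta G=(\tau G,\ \operatorname{ab}G\to\operatorname{ab}j\tau G)$ is an equivalence $\mathcal F_c\to\mathcal E$. Its inverse sends $(H,u)$ to*
$$P=jH\times_{\iota\operatorname{ab}jH}\iota M.\tag{7}$$

*Proof.* By the adjunctions $\tau\dashv j$ and $\operatorname{ab}\dashv\iota$, formula (7) defines a right adjoint of $\Theta$. Since $\operatorname{ab}$ is conservative, so is $\Theta$. It remains to check the counit.

By (4), $\operatorname{gr}_c\operatorname{ab}jH=\Sigma E_cjH$ is connected. So the pullback of the weight $c$ pieces of (7) is connective. In weight $w<c$ the pullback is $\operatorname{gr}_wH$. By Lemma 3.2, every $\operatorname{gr}_w$ preserves the pullback (7).

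Hence $\tau P\simeq H$, and $\operatorname{ab}P\to M$ is an equivalence in weights $<c$. In weight $c$ consider
$$\begin{array}{ccccc}\operatorname{gr}_cP&\to&\operatorname{gr}_c\operatorname{ab}P&\to&\operatorname{gr}_cM\\ \downarrow&&\downarrow&&\downarrow\\ \operatorname{gr}_cjH&\to&\operatorname{gr}_c\operatorname{ab}jH&=&\operatorname{gr}_c\operatorname{ab}jH.\end{array}$$
The outer rectangle is cartesian, and so is the left square by (5). Comparing vertical fibres shows that $\operatorname{gr}_c\operatorname{ab}P\to\operatorname{gr}_cM$ is an equivalence. ∎

For $H\in\mathcal N_{c-1}$ put $Q(H)=\Sigma(\operatorname{ab}jH)_1$. The object $\operatorname{ab}jH$ has graded pieces only in weights $1$ and $c$. By (4) there is a natural cofibre sequence
$$\Sigma^2\mathcal L^cY(H)\to Q(H)\xrightarrow{\ q\ }C(H).\tag{8}$$

A map out of a pure object is the same as a map of underlying complexes. By Lemma 3.4 and Proposition 5.1, $\mathcal N_c$ is therefore the ∞-category of objects $H\in\mathcal N_{c-1}$ with a map of complexes $s:C\to Q(H)$ such that $qs$ is an equivalence. This is the ∞-category of sections of $q$.

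Two sections over $H$ give equivalent objects exactly when an automorphism of $H$ carries one to the other up to homotopy. If a section exists then (8) splits, which gives the torsor statement.

**Identification of $Q(H)$ with $Q_c(H)$.** For an ordinary filtered group $G$, the kernel of $\mathbb Z[G]\to\mathbb Z[G/G_c]$ lies in $J_c$. Hence $\tau K_cG=K_{c-1}(G/G_c)$, compatibly with $\kappa$ and $\varepsilon$. So $\tau$ induces a functor $\mathcal C_c\to\mathcal C_{c-1}$, and $\tau\Phi\simeq\Phi\tau$.

The right adjoint $\bar\jmath$ of this functor corresponds to $j$ under $\Phi$. By adjunction, it sends the cofree coalgebra $K_{c-1}M$ to $K_cjM$. It therefore sends the cobar resolution $D^\bullet$ of $\Phi H$ to the cobar construction $K_cK_{c-1}^\bullet C$.

Apply Lemma 3.3 to $G^\bullet=j\Psi D^\bullet$. Its abelianization is split in weights $<c$, and $\operatorname{gr}_cG^\bullet=0$. On underlying complexes we obtain
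$$Q(H)\simeq\operatorname{Tot}K_cK_{c-1}^\bullet C .$$
The map $q$ is projection to weight one, so it agrees with the map defined in §1.

As in Step 5, the $n$-th normalized term is computed by trees that branch on each of the $n$ levels other than the root. If the root has $k$ branches, such a tree has at least $n+k$ leaves. It has at most $c-1$ leaves when $k=1$, and at most $c$ leaves in any case. So $n\le c-2$, and $Q(H)\simeq Q_c(H)$.

For $c=2$ this gives $Q_2=P_2C$. The section attached to $G\in\mathcal N_2$ is its coaction: both are obtained by applying $\Sigma\operatorname{ab}$ to the unit $G\to\iota\operatorname{ab}G=j\tau G$.

For $c=3$, $\operatorname{Tot}_1$ is the fibre of $d^0-d^1=\kappa-K_3(s)$, viewed as a map to the normalized term $NC$. By Lemma 2.1, the graded pieces of $NA$ are $S^2A$ in weight 2 and $A\otimes S^2A$ in weight 3. This proves Theorem B. ∎

## 6. Proof of Theorem C

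For a connective complex $Y$, regarded as a pure object, put $TY=\operatorname{ab}\iota Y\in\mathcal D_2$. By (4), its graded pieces are $Y$ and $\Sigma\Lambda^2Y$. By §5, an object $G\in\mathcal N_2$ is a complex $Y$ with a section $\sigma_G:Y\to TY$, and every section occurs.

Let $G,G'$ have complexes $Y,Y'$. For $f:Y\to Y'$, define
$$o_{G,G'}(f)=T(f)\sigma_G-\sigma_{G'}f\ \in[Y,\Sigma\Lambda^2Y'].\tag{9}$$
This class is well defined because $TY'\to Y'$ splits.

We interpret it as a lifting obstruction. The cofibre of $\sigma_{G'}$ is $\Sigma\Lambda^2Y'$, placed in weight 2. By (7), there is a fibre sequence
$$G'\to\iota Y'\xrightarrow{\ k\ }\iota\Sigma\Lambda^2Y',\tag{10}$$
where $k$ is the unit $\iota Y'\to\iota TY'$ followed by the projection to that cofibre.

The composite $G\to\iota Y\to\iota Y'\to\iota\Sigma\Lambda^2Y'$ is adjoint to (9). So $o_{G,G'}(f)$ is the obstruction to lifting through the principal fibration (10). In particular,
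$$f\text{ is induced by a map }G\to G'\iff o_{G,G'}(f)=0.\tag{11}$$

**Base points.** For a pointed connected space $Z$, let $LZ\in\mathcal N_2$ be its Kan loop group modulo $\gamma_3$. The functor $L$ preserves colimits. By [Ka], $\pi_0LZ=\pi_1Z/\gamma_3$ and $C(LZ)=\widetilde C_*Z$.

Given $Y$, let $Z_Y$ be the wedge of the 2-complex of the chosen presentation $\langle S\mid R\rangle$ for $H_0Y$ and the Moore spaces $M(H_nY,n+1)$ for $n\ge1$. Put $W_Y=LZ_Y$. Fix an equivalence $Y(W_Y)\simeq Y$ that is the identity on homology. One exists because every complex of abelian groups is equivalent to the sum of its shifted homology groups.

The Hurewicz map of $Z_Y$ is split surjective in degrees $\ge2$. This has two consequences.

**(a)** For $n\ge1$, every map $A[n]\to Y$ is induced by a map $M(A,n+1)\to Z_Y$. To see this, compare the universal coefficient sequences for $[M(A,n+1),Z_Y]$ and $[A[n],Y]$. The comparison is onto on both the Hom term and the Ext term.

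**(b)** The map $\pi_1W_Y\to H_1Y$ is onto. Put $A=H_0Y$. The fibre sequence $\Lambda^2Y\to W_Y\to Y$ then gives the central extension
$$0\to\Lambda^2A\to\pi_0W_Y=E_A\to A\to0$$
used in §1.

**Lemma 6.1.** *We have $o_{W_Y,W_{Y'}}(f)=e\,\omega(f)$, where the sign $e=\pm1$ depends only on suspension conventions.*

*Proof.* We compute the obstruction on each wedge summand of $W_Y$. By (a) and (11), it vanishes on the summands with $n\ge1$.

The remaining summand has generators $S$ in degree 0, and generators $R$ in degree 1 attached along the relators. Its obstruction lies in $\operatorname{Ext}(A,\Lambda^2A')$, where $A=H_0Y$ and $A'=H_0Y'$.

Lift the generators $S$ to $W_{Y'}$. On components this gives a lift $\tilde\phi$ of $H_0f$. For a principal fibration, the obstruction cocycle assigns to $r\in R$ the component of the fibre determined by the lifted attaching map of $r$. This component is an element of $\pi_0\Lambda^2Y'=\Lambda^2A'$, and its image in $\pi_0W_{Y'}=E_{A'}$ is $\tilde\phi(r)$.

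By (b), $\Lambda^2A'\to E_{A'}$ is injective. So the cocycle is $r\mapsto\tilde\phi(r)$. ∎

The lemma shows that $\omega$ does not depend on the lift $\tilde\phi$. Together with (9), it gives $\omega(1)=0$ and
$$\omega(gf)=\Sigma\Lambda^2(g)\,\omega(f)+\omega(g)f .$$
So $\mathsf B$ is a category.

For $G$ with complex $Y$, define
$$\delta_G=e\,(\sigma_{W_Y}-\sigma_G)\in[Y,\Sigma\Lambda^2Y].$$
Substituting in (9) gives
$$e\cdot o_{G,G'}(f)=\omega(f)-\Sigma\Lambda^2(f)\,\delta_G+\delta_{G'}f .$$
By (11), the realizable maps are exactly the solutions of (2). Thus $G\mapsto(Y,\delta_G)$ is a full functor.

It is essentially surjective, because $\sigma_{W_Y}-e\delta$ is a section for every $\delta$. It reflects isomorphisms by Lemma 3.1. This proves Theorem C. ∎

Formula (1) follows from the identity
$$\Big(\prod_jx_j^{a_j}\Big)^n=\prod_jx_j^{na_j}\prod_{j<k}[x_k,x_j]^{\binom n2a_ja_k},$$
which holds in groups of class 2. In our case each $x_j^{na_j}$ is trivial in $E_{A'}$. The sign is immaterial because $2\binom n2\equiv0\pmod n$.

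**Remark.** No other choice of base points removes $\omega$. Take $Y=\mathbb Z/2$ and $Y'=(\mathbb Z/2)^2$, both in degree 0. Then $\delta=0$ is forced. If $\omega$ could be removed, some $\delta'$ would satisfy (2) for every $f$, and $\omega$ would be additive in $f$. But by (1), $\omega$ vanishes on the two coordinate inclusions and not on their sum.

## 7. Comparison with bypes, and proof of Theorem D

The group $\pi_0G$ is nilpotent with abelianization $H_0Y(G)$. So $G$ is equivalent to a reduced group exactly when $H_0Y(G)=0$. Assume this, and put $Y=Y(G)$ and $B_n=H_nY$.

The invariants of [BM, §7] come from the connecting homomorphisms
$$\partial:[A[n],Y]\to[A[n-1],\Lambda^2Y]$$
of the fibre sequence $\Lambda^2Y\to G\to Y$, in homotopy groups with coefficients in $A$. The map $b_n$ is the case $A=\mathbb Z$. The invariant $\beta_n$ is the coset formed by all $\partial u$, where $u:B_n[n]\to Y$ induces the identity on $H_n$. For $n=1$ the target of $\partial$ is zero.

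By (10), $\partial$ is composition with $k$, up to a conventional sign. The identification of the fibre with $\Lambda^2Y$ does not depend on $G$. Indeed, by (5) it is given, up to a fixed sign, by $E_2G\to E_2\iota Y$, which is the identity of $\Lambda^2Y$.

Let $M=LM(A,n+1)$. By (a), $T(u)\sigma_M=\sigma_{W_Y}u$. Hence
$$\partial u=\pm\,o_{M,G}(u)=\pm\,\delta_Gu .$$
Therefore, with signs independent of $G$,
$$b_n=\pm H_n(\delta_G),\qquad\beta_n=\pm\{\delta_Gu\mid u:B_n[n]\to Y,\ H_nu=1\}.\tag{12}$$

Now let $\alpha:Y\to Y$ be zero on homology. Then $1+\alpha$ is an automorphism, and it permutes the maps $u$ in (12). So
$$(Y,\delta)\ \text{ and }\ (Y,\delta\circ(1+\alpha))\ \text{ have the same bype.}\tag{13}$$

*Proof of Theorem D.* Let $Y=Y_1\oplus Y_2\oplus Y_3\oplus Y_4$, where
$$Y_1=\mathbb Z[1],\quad Y_2=\mathbb Z/p\,[2],\quad Y_3=\mathbb Z[3],\quad Y_4=\mathbb Z/p\,[4].$$
The complex $\Lambda^2Y$ has $\Lambda^2Y_1$ and $Y_1\otimes Y_2$ as direct summands.

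Consider the antisymmetrization $\Lambda^2\to\otimes^2$, $x\wedge y\mapsto x\otimes y-y\otimes x$. On $Y_1$ it is an equivalence, since by décalage its cofibre is $S^2(\mathbb Z[1])\simeq\Lambda^2(\mathbb Z)[2]=0$. So there are equivalences
$$Y_3\simeq\Sigma\Lambda^2Y_1,\qquad Y_4\simeq\Sigma(Y_1\otimes Y_2).$$
Let $\delta$ be given by these equivalences on $Y_3$ and $Y_4$, and be zero on $Y_1$ and $Y_2$.

Let $\alpha$ be the composite $Y\to Y_2\to Y_3\to Y$, where the middle map is the standard generator of $\operatorname{Ext}(\mathbb Z/p,\mathbb Z)$. Put $\delta'=\delta(1+\alpha)$.

By Theorem C, the pairs $(Y,\delta)$ and $(Y,\delta')$ come from reduced groups $G$ and $G'$. By (13), their bypes are isomorphic. Hence so are their homological bypes in the sense of [BM, §8].

To distinguish them, put $H=H_*(Y;\mathbb F_p)$. Composing $\delta$ with antisymmetrization gives a map $\Delta:H\to H\otimes H$ of degree $-1$. By (2), the pair $(H,\Delta)$ is an invariant of the homotopy type. Define $\Delta'$ from $\delta'$ in the same way.

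The space $H$ has the following basis.

| element | $a$ | $w$ | $y$ | $z$ | $v$ | $x$ |
|---|---|---|---|---|---|---|
| summand | $Y_1$ | $Y_2$ | $Y_2$ | $Y_3$ | $Y_4$ | $Y_4$ |
| degree | 1 | 2 | 3 | 3 | 4 | 5 |

By construction, $\Delta a=\Delta w=\Delta y=0$, and
$$\Delta z=\pm a\otimes a,\qquad\Delta v=\pm a\otimes w\pm w\otimes a,\qquad\Delta x=\pm a\otimes y\pm y\otimes a .$$
Hence $(\Delta\otimes1)\Delta=0$.

The map $\alpha_*$ sends $y$ to $\pm z$ and kills the other basis elements. So $\Delta'$ agrees with $\Delta$ on the basis, except that $\Delta'y=\pm a\otimes a$. Therefore
$$(\Delta'\otimes1)\Delta'x=\pm\,a\otimes a\otimes a\neq0 .$$
Thus $G$ and $G'$ are not isomorphic in $\operatorname{Ho}\mathcal N_2$. ∎

Formula (12) also identifies a range in which the statement of [BM] is correct. Suppose that
$$(b'_{n+1})_*:\operatorname{Ext}(B_n,B'_{n+1})\to\operatorname{Ext}(B_n,H_n\Lambda^2Y')$$
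vanishes for all $n$, as it does when $H_*Y$ is free. Then the condition defining a morphism of bypes has no indeterminacy, and it is equivalent to (2). In this case Theorem C shows that every morphism of bypes, invertible or not, is realizable.
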